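\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\h}{\mathcal H}
\newcommand{\N}{\mathbf N}
\newcommand{\ftu}{\{f_i\}_{i=1}^{\infty}}
\newcommand{\gtu}{\{g_i\}_{i=1}^{\infty}}
\newcommand{\fti}{\{f_i\}_{i\in I}}
\newcommand{\hti}{\{h_i\}_{i\in I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stmt}[2]{\par\bigskip\noindent{\bf #1:} {\it #2}\par}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\par\bigskip}

\begin{document}
\title{Compact perturbation of frames containing a Riesz basis:
a proof by exchange.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casazza and Christensen proved that if a frame contains a Riesz basis, then
every total compact perturbation of it is a frame which contains a Riesz
basis and has the same excess. We give a short proof, which uses only the
Neumann series and the exchange of one vector in a basis. It needs no
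perturbation theorem for frames and no index theory, and it treats finite and
infinite excess together. We also include short proofs of their two companion
results, on Paley-Wiener perturbations and on frames of unit vectors
containing no Riesz basis.
\end{abstract}

\section{Introduction.}

Frames, which are due to Duffin and Schaeffer [DS], give stable expansions in
a Hilbert space without requiring the coefficients to be unique. Sometimes the
redundancy can be removed by discarding vectors until a Riesz basis remains;
the number of discarded vectors is then called the excess. Holub [H]
characterized the frames of finite excess. Casazza and Christensen [CC] went
on to answer the following questions:

\medskip\noindent
1) must a frame of unit vectors contain a Riesz basis? \\
2) do the existence of such a basis, and the excess, survive a compact
perturbation? \\
3) does finite excess survive a perturbation of Paley-Wiener type?

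\medskip\noindent
The first answer is no. The other two are yes, provided in 2) that the
perturbed family is total. Our subject is the answer to 2), which is
[CC, Theorem 10] and Theorem 3 below.

The proof in [CC] rests on two perturbation theorems for frames, from [C] and
[CH]. For finite excess it passes to a tail of the basis, compares the
codimensions of the spans of the original and the perturbed tail, completes
the latter to a frame, and checks that this frame is $\omega$-independent.
Infinite excess is reduced to that case by a further argument. Chen, Li and
Zheng [CLZ] also compare codimensions, in a related result on finite excess.
Another route is through Fredholm theory, which Biswas and Mitkovski [BM] use
to study finite modifications of Riesz bases. There one would invoke the
invariance of the index under compact perturbations, delete vectors to remove
a kernel, and adjoin vectors to fill a cokernel.

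We avoid these steps by working only with Riesz bases for the whole space.
Among those which agree with the perturbed family at almost all places, we
choose one having as few vectors as possible from outside that family. A single
exchange shows that it has none. The first such basis is obtained by perturbing
a tail, an idea taken from [CC], and the exchange is the classical one of
Steinitz (see [DE] for finite replacements in an orthonormal basis). Our
contribution is the observation that these two facts are enough.

Section 2 contains the definitions, the exchange lemma and a short example for
question 1). In section 3 we prove the main theorem and then turn to
question 3). The main proof depends on Lemma 1 only. The arguments for 1) and
3) are condensed versions of known ones, and are credited where they appear.

\section{Riesz bases inside a frame.}

Throughout, $\h$ is a separable infinite-dimensional Hilbert space, real or
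complex. We write $e_i$ for the unit vectors of $l^2(\N)$, and regard $l^2(I)$
as a subspace of $l^2(\N)$ when $I\subseteq\N$. A family $\fti$ in $\h$ is
{\it total} if its linear span is dense. It is a {\it frame}, with bounds
$A,B>0$, if
\[
A\|f\|^2\le\sum_{i\in I}|\ip{f}{f_i}|^2\le B\|f\|^2,\qquad f\in\h .
\]
An upper bound exists exactly when $Te_i=f_i$ defines a bounded operator
$T:l^2(I)\to\h$, the {\it pre-frame operator}. The sum above is then
$\|T^*f\|^2$.

The family is a {\it Riesz basis} if $T$ is bounded and invertible. In that
case $T^*$ is invertible too, so the family is a frame. Moreover each $f\in\h$
has the {\it coordinates} $(T^{-1}f)_i$, and these are continuous linear
functionals of $f$.

If a frame $\ftu$ contains a Riesz basis $\fti$, its {\it excess} is
$|\N\setminus I|\in\{0,1,\dots,\infty\}$. This does not depend on the choice
of $I$. Indeed, $T$ maps $l^2(I)$ bijectively onto $\h$, so the kernel $N_T$
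is a complement of $l^2(I)$ in $l^2(\N)$. So is $l^2(\N\setminus I)$, and hence
\begin{equation}\label{exc}
|\N\setminus I|=\dim N_T .
\end{equation}
A frame containing a Riesz basis with finite excess is a
{\it near-Riesz basis}.

Steinitz's exchange lemma takes the following form.

\stmt{Lemma 1}{Let $\hti$ be a Riesz basis for $\h$, and let $g\in\h$ have
nonzero $k$-th coordinate. If $h_k$ is replaced by $g$, the family remains a
Riesz basis for $\h$.}

\pf Let $V$ be the pre-frame operator of $\hti$ and write $g=Vc$, so that
$c_k\ne0$. The new family has pre-frame operator $VM$, where
$Mx=x+x_k(c-e_k)$. Since $(Mx)_k=c_kx_k$, the bounded operator $M$ on $l^2(I)$
has the bounded inverse $y\mapsto y-(y_k/c_k)(c-e_k)$. \eop

Containing a Riesz basis is a real restriction, even for frames of unit
vectors. This is [CC, Proposition 4]; examples made of exponentials are due to
Seip [Se]. We use a variant of the block construction in [CC], with a regular
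simplex in each block, and test the Riesz basis property directly instead of
estimating unconditional basis constants.

\stmt{Proposition 2}{Some frame of unit vectors for $\h$ contains no Riesz
basis.}

\pf Partition $\N$ into sets $B_2,B_3,\dots$ with $|B_n|=n$. We may take $\h$
to be the space of those $x\in l^2(\N)$ whose entries have sum zero on every
$B_n$. Put
\[
f_i=\sqrt{\frac{n}{n-1}}\,\Big(e_i-\frac1n\sum_{j\in B_n}e_j\Big),
\qquad i\in B_n .
\]
These are unit vectors in $\h$, and $\ip{x}{f_i}=\sqrt{n/(n-1)}\,x_i$ for
$x\in\h$. So they form a frame with bounds $1$ and $2$.

Let $\fti$ be total. Then $I$ cannot omit two indices $j,k$ of one block,
since $e_j-e_k\in\h$ would be orthogonal to $\fti$. Thus for each $n$ there is
$k\in B_n$ with $B_n\setminus\{k\}\subseteq I$. The vector
$\sum_{i\in B_n\setminus\{k\}}f_i=-f_k$ has norm $1$, while its sequence of
coefficients has norm $\sqrt{n-1}$. Hence the pre-frame operator of $\fti$ has
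no bounded inverse. \eop

\section{Perturbations which keep the excess.}

Given two families $\ftu$ and $\gtu$, define the {\it perturbation operator}
on finite sequences by $Kc=\sum c_i(f_i-g_i)$. We use the same letter for its
continuous extension to $l^2(\N)$, when there is one. Here is the main result,
[CC, Theorem 10].

\stmt{Theorem 3}{Let $\ftu$ be a frame for $\h$ which contains a Riesz basis
$\fti$. Let $\gtu$ be total in $\h$, and let $K:l^2(\N)\to\h$ be compact. Then
$\gtu$ is a frame for $\h$, it contains a Riesz basis, and its excess equals
that of $\ftu$.}

\pf Call a Riesz basis $\hti$ for $\h$ {\it admissible} if $h_i=g_i$ for all
but finitely many $i\in I$.

Admissible bases exist. Let $V$ be the pre-frame operator of $\fti$, and let
$Q_m$ be the projection of $l^2(I)$ onto the coordinates $i>m$. Then
$\|KQ_m\|\to0$: this is clear for an operator of finite rank, and $K$ is a norm
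limit of such operators. For large $m$ the Neumann series shows that $V-KQ_m$
is invertible. This operator sends $e_i$ to $f_i$ for $i\le m$ and to $g_i$ for
$i>m$, so it defines an admissible basis.

Choose an admissible basis $\hti$ with the fewest vectors outside the set
$G=\{g_1,g_2,\dots\}$. Suppose that $h_k\notin G$. The $k$-th coordinate is a
nonzero continuous functional and $G$ is total, so some $g_j$ has nonzero
$k$-th coordinate. By Lemma 1, replacing $h_k$ by $g_j$ gives an admissible
basis with fewer vectors outside $G$, a contradiction.

Therefore $h_i=g_{\pi(i)}$ for a map $\pi:I\to\N$ which moves only finitely
many indices, and $\pi$ is injective because the $h_i$ are distinct. So
$\{g_j\}_{j\in J}$ is a Riesz basis, where $J=\pi(I)$ arises from $I$ by
removing finitely many indices and inserting equally many. In particular
$|\N\setminus J|=|\N\setminus I|$. Finally, $\gtu$ has a lower frame bound
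because it contains a Riesz basis. It has an upper one because its pre-frame
operator is $T-K$, where $T$ is that of $\ftu$. \eop

The same proof gives the extension noted in [CC] for a family $\gtu$ which is
not total. Take a minimal admissible basis and let $D=\{k\in I: h_k\notin G\}$.
By Lemma 1 and minimality, every $g_j$ has $k$-th coordinate zero for all
$k\in D$. Hence $\{h_i\}_{i\in I\setminus D}$ is a Riesz basis for
$\overline{\rm span}\,G$, a space of codimension $|D|$. Now apply the last
paragraph of the proof with $I\setminus D$ in place of $I$. It shows that
$\gtu$ is a frame for $\overline{\rm span}\,G$ containing a Riesz basis, with
excess $|\N\setminus I|+|D|$.

\bigskip\noindent
{\bf Remark:} Compactness was used only to make $V-KQ_m$ invertible. So
Theorem 3 holds whenever $K$ is bounded and
\[
\|KQ_m\|<\|V^{-1}\|^{-1}\qquad\mbox{for some } m .
\]
Equality cannot be allowed here. For $f_i=e_i$ and $g_i=e_i/i$ both sides are
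$1$ for every $m$, and $\gtu$ is total but contains no Riesz basis.

\bigskip
We turn to question 3). We need Holub's criterion [H], which we prove by the
choice of coordinates used in [BM, Section 2].

\stmt{Lemma 4}{A frame $\ftu$ with pre-frame operator $T$ is a near-Riesz basis
if and only if $\dim N_T<\infty$.}

\pf One direction is (\ref{exc}). Suppose that $\dim N_T<\infty$. The
functionals $c\mapsto c_i$ separate the points of $N_T$, so finitely many of
them, say those with $i\in\sigma$, form a basis for its dual. Each element of
$l^2(\N)$ then agrees on $\sigma$ with exactly one element of $N_T$. That is,
$l^2(\N\setminus\sigma)$ is a complement of $N_T$. The lower frame bound makes
$TT^*$ invertible, so $T$ is onto. Thus $T$ restricts to a bounded bijection
from $l^2(\N\setminus\sigma)$ to $\h$. \eop

The next result is [CC, Theorem 12]. Its proof combines Christensen's estimate
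from [C] with the fact, due to Baki\'c and Beri\'c [BB], that approximately
dual frames have pre-frame operators with kernels of equal dimension. We prove
both along the way.

\stmt{Theorem 5}{Let $\ftu$ be a frame for $\h$ with lower bound $A$ and
pre-frame operator $T$. Let $\gtu\subseteq\h$ satisfy
\[
\|Kc\|\le\lambda\|Tc\|+\mu\|c\|
\]
for all finite sequences $c$, where $\lambda,\mu\ge0$ and
$\lambda+\mu/\sqrt A<1$. Then $\gtu$ is a frame for $\h$. If one of the two
frames is a near-Riesz basis, so is the other, with the same excess.}

\pf The operator $K$ is bounded and the inequality extends to $l^2(\N)$. So
$\gtu$ has the bounded pre-frame operator $W=T-K$. Put $R=T^*(TT^*)^{-1}$. Then
$TRf=f$ and $\|Rf\|^2=\ip{f}{(TT^*)^{-1}f}\le\|f\|^2/A$, whence
\[
\|f-WRf\|=\|KRf\|\le\Big(\lambda+\frac{\mu}{\sqrt A}\Big)\|f\|,
\qquad f\in\h .
\]
Thus $WR$ is invertible. So is $R^*W^*$; hence $W^*$ is bounded below and
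$\gtu$ is a frame. Both $T$ and $W$ map $R(\h)$ bijectively onto $\h$.
Therefore $N_T$ and $N_W$ are complements of the same subspace and have the
same dimension. Now apply Lemma 4 and (\ref{exc}). \eop

In contrast to Theorem 3, this result does not extend to infinite excess. The
last example in [CC] shows that such a perturbation can then destroy the
property of containing a Riesz basis.

\begin{center}
{\large References:}
\end{center}
\setlength{\parindent}{0pt}
\setlength{\parskip}{\medskipamount}

[BB] Baki\'c, D. and Beri\'c, T.: {\it On excesses of frames.}
arXiv:1403.0632.

[BM] Biswas, D. and Mitkovski, M.: {\it Pseudo-Riesz bases.}
arXiv:2510.18993.

[CC] Casazza, P.G. and Christensen, O.: {\it Frames containing a Riesz basis
and preservation of this property under perturbations.} SIAM J. Math. Anal.
{\bf 29} (1998), p.~266-278. Statement numbers refer to arXiv:math/9509215.

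[CLZ] Chen, D., Li, L. and Zheng, B.: {\it Perturbations of frames.}
arXiv:1312.3460.

[C] Christensen, O.: {\it A Paley-Wiener theorem for frames.} Proc. Amer.
Math. Soc. {\bf 123} (1995), p.~2199-2201.

[CH] Christensen, O. and Heil, C.: {\it Perturbations of Banach frames and
atomic decompositions.} Math. Nachr. {\bf 185} (1997), p.~33-47.

[DE] De Carli, L. and Edward, J.: {\it Riesz bases from orthonormal bases by
replacement.} arXiv:1804.10984.

[DS] Duffin, R.J. and Schaeffer, A.C.: {\it A class of nonharmonic Fourier
series.} Trans. Amer. Math. Soc. {\bf 72} (1952), p.~341-366.

[H] Holub, J.R.: {\it Pre-frame operators, Besselian frames, and near-Riesz
bases in Hilbert spaces.} Proc. Amer. Math. Soc. {\bf 122} (1994), p.~779-785.

[Se] Seip, K.: {\it On the connection between exponential bases and certain
related sequences in $L^2(-\pi,\pi)$.} J. Funct. Anal. {\bf 130} (1995),
p.~131-160.

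\end{document}
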